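\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bd}{\operatorname{bd}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cH}{\check H}
\newcommand{\HX}{\mathcal H_{X,G}}

\begin{document}

\title[Local homology of homogeneous ANR compacta]
{A short proof of the local homological structure theorem for homogeneous ANR compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Valov showed that each point of a finite-dimensional homogeneous $ANR$-continuum has small neighborhoods whose closures and boundaries behave in \v{C}ech homology like balls and spheres. We give a short proof of this theorem, for arbitrary coefficient groups, based on Effros' theorem and elementary singular homology. Neither cohomology nor the theory of membranes is used. The proof applies to locally compact spaces and does not require finite dimension.
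\end{abstract}
\maketitle

\section{Introduction}

Bing and Borsuk \cite{bb} asked whether finite-dimensional homogeneous $ANR$-compacta are manifolds. Their question leads to the problem of deciding which local properties of $\mathbb R^n$ hold in all such spaces. For homological properties an answer was given by Valov \cite[Theorem 1.1]{v}, and the purpose of this note is to prove his theorem in a simpler way.

Below, $X$ is a locally compact separable metric space and $G$ is an abelian group. We write $\cH_k$ for reduced \v{C}ech homology and $H_k$ for singular homology. An inclusion $F\subset K$ of closed sets induces a homomorphism $i^k_{F,K}\colon\cH_k(F;G)\to\cH_k(K;G)$. The set $K$ is a {\em $k$-homology membrane spanned on $F$ for $\gamma\in\cH_k(F;G)$} if $i^k_{F,K}(\gamma)=0$, while $i^k_{F,P}(\gamma)\neq0$ for all closed $P$ with $F\subset P\subsetneq K$. A {\em homological $(k,G)$-bubble} is a space on which $\cH_k(\,\cdot\,;G)$ is non-zero, although it vanishes on all proper closed subsets. Finally, $\HX$ consists of the integers $k\geq1$ such that $i^{k-1}_{F,X}$ has a non-zero kernel for some closed $F\subset X$.

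\begin{thm}\label{main}
Suppose $X$ is a connected, locally compact, homogeneous metric $ANR$ with $\dim X\geq2$, and $x\in X$. There is a basis $\{U_k\}$ of open neighborhoods of $x$ with the following property. Whenever $G$ is an abelian group, $n\geq2$, $n\in\HX$ and $n+1\notin\HX$, we have for all but finitely many $k$:
\begin{itemize}
\item[(1)] the group $\cH_{n-1}(\bd\overline U_k;G)$ is non-zero, and for each of its non-zero elements $\overline U_k$ is an $(n-1)$-homology membrane spanned on $\bd\overline U_k$;
\item[(2)] $X\setminus\overline U_k$ is connected, and $\cH_{n-1}(\overline U_k;G)=\cH_n(\overline U_k;G)=0$;
\item[(3)] the boundary $\bd\overline U_k$ is a homological $(n-1,G)$-bubble.
\end{itemize}
\end{thm}

The setting of \cite{v} is that of finite-dimensional compacta. Connectedness is tacit there, since (2) cannot hold without it. Nothing is lost by assuming it: for a disconnected $X$, the theorem applied to the component $X_0$ of $x$ gives (1)--(3) with $X_0\setminus\overline U_k$ in place of $X\setminus\overline U_k$. Indeed, the components are open and mutually homeomorphic, so $\dim X_0=\dim X$ and, by Proposition \ref{open} below, $\HX$ and $\mathcal H_{X_0,G}$ have the same elements $\geq2$.

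Our argument also gives \cite[Corollary 1.2]{v}, without the assumption $n\in\HX$.

\begin{cor}\label{membrane}
Suppose $X$ is as in Theorem $\ref{main}$, $n\geq2$ and $n+1\notin\HX$. If a compact set $K\subset X$ is an $(n-1)$-homology membrane spanned on $B$ for some $\gamma\in\cH_{n-1}(B;G)$, then $K\setminus B$ is open in $X$.
\end{cor}

The only earlier proof of Theorem \ref{main} known to us is the one in \cite{v}, to which the survey \cite{vs} also refers. It combines Effros' theorem with the Phragm\'en--Brouwer theorem and with the existence and localization theorems for membranes from \cite{bb}. The basis is taken from the cohomological structure theorem of \cite{v1} (later extended in \cite{v2}), and item (3) needs in addition a separation theorem for strong $K^m_{\mathbb Z}$-manifolds \cite{tv}.

Of these tools we keep only Effros' theorem. We work with a singular chain and its local homology classes. Their vanishing is a locally constant condition, and it detects whether the boundary of the chain bounds in a given open set. This yields one injectivity statement, Corollary \ref{inj}, which accounts for the membrane property and for all vanishing assertions in degree $n-1$. The basis is then obtained by a point-set construction. Exact sequences are applied to singular homology only, so the non-exactness of \v{C}ech homology causes no difficulty.

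The individual devices have precedents. Comparing local homology at nearby points of a homogeneous space goes back to Bredon and Bryant, see \cite{bre,br}. A homotopical open-and-closed argument close to Proposition \ref{const} is due to Krupski \cite{kr}; see also \cite[Section 2]{v3}. Proposition \ref{detect} adapts the classical Mayer--Vietoris argument for manifolds \cite[Lemma 3.27]{h}; versions for more general spaces are discussed in \cite[Section 3]{ly}. Proposition \ref{base} is in the spirit of Bing's partitions \cite{bi}. Deducing acyclicity of a small set from the connectedness of its complement is an idea of \cite{v,v2}.

\section{Local homology of homogeneous $ANR$-spaces}

In this section $X$ is a homogeneous, locally compact, separable metric $ANR$. In particular, $X$ is locally contractible and its connected open subsets are arcwise connected. The group $G$ is omitted from the notation. Besides the basic properties of singular homology, we use three standard facts.

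\begin{itemize}
\item[(A)] For $F\subset X$ closed and $k\geq1$, there is an isomorphism $\cH_k(F)\cong\varprojlim H_k(V)$, natural in $F$, where $V$ runs over the open neighborhoods of $F$ \cite[Ch.~I, \S4 and Ch.~II, \S3]{ms}. We write $\gamma=(\gamma_V)$. Thus $i^k_{F,K}(\gamma)=0$ means that $\gamma_V=0$ for all open $V\supset K$.
\item[(B)] For $C\subset X$ compact and $\varepsilon>0$, each map $C\to X$ sufficiently close to the inclusion is homotopic to it by a homotopy with tracks of diameter $<\varepsilon$ \cite[Ch.~IV, \S1]{hu}.
\item[(C)] (Effros' theorem \cite{e}; see \cite[Theorem 2.2]{v2} for the locally compact form.) For $C\subset X$ compact, $a\in X$ and $\delta>0$, each point sufficiently close to $a$ equals $h(a)$ for a homeomorphism $h$ of $X$ moving the points of $C$ by less than $\delta$.
\end{itemize}

First we express the set $\HX$ in terms of singular homology. The carrier of a singular chain $c$, which is a compact set, is denoted by $|c|$.

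\begin{pro}\label{open}
For $k\geq1$, we have $k+1\notin\HX$ if and only if $H_k(V)\to H_k(X)$ is injective for every open $V\subset X$.
\end{pro}

\begin{proof}
If these maps are injective and $\gamma\in\cH_k(F)$ has $\gamma_X=0$, then all $\gamma_V$ vanish, so $\gamma=0$. Conversely, suppose a $k$-cycle $z$ in an open set $V$ bounds in $X$ but not in $V$. Its classes in the neighborhoods of $|z|$ form a non-zero element of the kernel of $i^k_{|z|,X}$.
\end{proof}

A singular $k$-chain $c$ has at each point $a\notin|\partial c|$ a {\em local class} $c_a\in H_k(X,X\setminus\{a\})$. Clearly $c_a=0$ when $a\notin|c|$.

\begin{pro}\label{const}
For every singular chain $c$, the set of points $a$ with $c_a=0$ is open and closed in $X\setminus|\partial c|$.
\end{pro}

\begin{proof}
Given $a\notin|\partial c|$, choose $\varepsilon>0$ so that the $2\varepsilon$-ball about $a$ misses $|\partial c|$. By (B) and (C), every point $b$ of a sufficiently small ball about $a$, of radius $<\varepsilon$, equals $h(a)$ for a homeomorphism $h$ whose restriction to $|c|$ is homotopic to the inclusion with tracks of diameter $<\varepsilon$. The tracks starting in $|\partial c|$ miss $b$, so this is a homotopy of maps $(|c|,|\partial c|)\to(X,X\setminus\{b\})$. Hence the isomorphism
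$$h_*\colon H_*(X,X\setminus\{a\})\to H_*(X,X\setminus\{b\})$$
takes $c_a$ to $c_b$, and $c_a=0$ if and only if $c_b=0$.
\end{proof}

\begin{pro}\label{detect}
Let $n\geq2$ and $n+1\notin\HX$. Suppose $V\subset X$ is open and $c$ is an $n$-chain with $|\partial c|\subset V$. If $c_a=0$ for all $a\notin V$, then $\partial c$ bounds in $V$.
\end{pro}

\begin{proof}
We may assume $V\neq X$. Let $\mathcal W$ be the family of open sets $W\supset|\partial c|$ such that $c$ represents zero in $H_n(X,W)$. For $W,W'\in\mathcal W$ consider the Mayer--Vietoris sequence
\begin{multline*}
H_{n+1}(X,W)\oplus H_{n+1}(X,W')\to H_{n+1}(X,W\cup W')\\
\to H_n(X,W\cap W')\to H_n(X,W)\oplus H_n(X,W').
\end{multline*}
By Proposition \ref{open} and the exact sequence of the pair, the map $H_{n+1}(X)\to H_{n+1}(X,W\cup W')$ is onto. It factors through $H_{n+1}(X,W)$, so the first arrow above is onto and the last one is injective. Thus $W\cap W'\in\mathcal W$.

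For each $a\notin V$, the chain $c$ differs by a boundary from a chain $c'$ with $a\notin|c'|$. A small neighborhood $W_a$ of $|c'|$ belongs to $\mathcal W$ and has a compact closure missing $a$. The compact sets $\overline{W_a}\setminus V$ have no common point, so some finite intersection $W$ of the sets $W_a$ lies in $V$. Since $W\in\mathcal W$, the cycle $\partial c$ bounds in $W$, and hence in $V$.
\end{proof}

\begin{cor}\label{inj}
Let $n\geq2$ and $n+1\notin\HX$. If $F\subset K$ are compact subsets of $X$ and no component of $X\setminus F$ is contained in $K$, then $i^{n-1}_{F,K}$ is injective.
\end{cor}

\begin{proof}
Let $i^{n-1}_{F,K}(\gamma)=0$ and let $V\supset F$ be open. We show that $\gamma_V=0$. Fix an open set $O\supset K$ with compact closure (for compact $X$ take $O=X$). Each point of $X\setminus F$ has a compact connected neighborhood in $X\setminus F$, and this neighborhood can be joined by a path in $X\setminus F$ to a point outside $K$. So $\overline O\setminus V$ is covered by continua $A_1,\dots,A_r\subset X\setminus F$ containing points $p_j\in A_j\setminus K$. Put
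$$V'=O\setminus(A_1\cup\dots\cup A_r),\qquad W=O\setminus\{p_1,\dots,p_r\}.$$
Then $F\subset V'\subset V\cap W$, and $\gamma_W=0$ because $K\subset W$. Hence $\gamma_{V'}$ is represented by a cycle $\partial c$ in $V'$ with $|c|\subset W$. The local classes of $c$ vanish outside $O$ and at every $p_j$. As $A_j$ is connected and misses $|\partial c|$, by Proposition \ref{const} they vanish on all of $A_j$. So they vanish everywhere outside $V'$. Proposition \ref{detect} gives $\gamma_{V'}=0$, and therefore $\gamma_V=0$.
\end{proof}

The last ingredient is the basis, which does not depend on $G$ or $n$.

\begin{pro}\label{base}
If $X$ is connected and $\dim X\geq2$, then every $x\in X$ has arbitrarily small open neighborhoods $U$ such that $U=\Int\overline U$ and both $U$ and $X\setminus\overline U$ are connected.
\end{pro}

\begin{proof}
The set $X\setminus\{x\}$ is connected. Otherwise an arc joining two of its components would be an integral $1$-chain $c$ with $c_x\neq0$. By Proposition \ref{const} this arc would contain a neighborhood of $x$, and homogeneity would give $\dim X\leq1$.

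Let $N\neq X$ be an open neighborhood of $x$ with compact closure. The compact set $\bd N$ lies in a continuum $C\subset X\setminus\{x\}$: cover it by finitely many small continua and join them by paths. Since $X$ is connected, so is the closed set $C\cup(X\setminus N)$.

By local connectedness, two disjoint closed connected sets have connected open neighborhoods with disjoint closures. Choose such neighborhoods $P_0$ of $x$ and $Q_0$ of $C\cup(X\setminus N)$, and fix a dense sequence $y_1,y_2,\dots$ in $X$. Given $P_{j-1}$ and $Q_{j-1}$, follow a path from $y_j$ to $x$ until it first meets $\overline P_{j-1}\cup\overline Q_{j-1}$, and attach this initial part to the closure it meets. We again have two disjoint closed connected sets. Let $P_j\supset P_{j-1}$ and $Q_j\supset Q_{j-1}$ be connected open neighborhoods of them with disjoint closures.

The open sets $P=\bigcup P_j$ and $Q=\bigcup Q_j$ are connected and disjoint, and their union is dense. For $U=\Int\overline P$ we get
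$$P\subset U\subset\overline U=\overline P\subset N,\qquad Q\subset X\setminus\overline U\subset\overline Q.$$
So $U$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Choose a compact neighborhood $L\neq X$ of $x$ and an open neighborhood $N\subset L$ of $x$ which is contractible in $L$. Let $U_k$ be neighborhoods given by Proposition \ref{base} with $\overline U_k\subset N$ and $\operatorname{diam}U_k\to0$. Fix $G$ and $n$ as in the theorem, and write $U=U_k$, $E=X\setminus\overline U$ and $S=\bd\overline U$. Then $U$ and $E$ are the components of $X\setminus S$, and $S$ is the boundary of each of them.

We record two consequences of the choice of $N$.
\begin{itemize}
\item[(a)] $H_n(V)=0$ for every open $V\subset N$.
\item[(b)] $\cH_{n-1}(F)=0$ for every compact $F\subset N$ with $X\setminus F$ connected.
\end{itemize}
Indeed, the maps $H_n(V)\to H_n(X)$ and $i^{n-1}_{F,L}$ are zero because $N$ is contractible in $L$. They are also injective, the first by Proposition \ref{open} and the second by Corollary \ref{inj}, since $X\setminus F\not\subset L$.

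Item (2) follows: $\cH_n(\overline U)=0$ by (a) and (A), and $\cH_{n-1}(\overline U)=0$ by (b). If $F\subsetneq S$ is closed, then $X\setminus F$ is the union of the connected sets $U\cup(S\setminus F)$ and $E\cup(S\setminus F)$, which intersect. So $\cH_{n-1}(F)=0$ by (b). If $K$ is closed and $S\subset K\subsetneq\overline U$, then $K$ contains neither $U$ nor $E$, so $i^{n-1}_{S,K}$ is injective by Corollary \ref{inj}. As $\cH_{n-1}(\overline U)=0$, the set $\overline U$ is a membrane for every non-zero element of $\cH_{n-1}(S)$.

To finish (1) and (3), it remains to show that $\cH_{n-1}(S)\neq0$ for large $k$. Since $n\in\HX$, Proposition \ref{open} gives an $n$-chain $c$ whose boundary lies in some open set and does not bound there. By Proposition \ref{detect}, $c_a\neq0$ for some $a\notin|\partial c|$. Moving $c$ by a homeomorphism, we may assume $a=x$. For large $k$ we then have $|\partial c|\subset E$. For each open $V$ with $S\subset V\subset N\setminus\{x\}$, let $\gamma_V$ be the image of the class of $c$ under
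$$H_n(X,E)\to H_n(X,E\cup V)\cong H_n(U\cup V,V)\xrightarrow{\ \partial\ }H_{n-1}(V),$$
where the isomorphism is excision for the open cover $\{E\cup V,U\cup V\}$ of $X$. These maps are natural in $V$, so by (A) the classes $\gamma_V$ define an element $\gamma\in\cH_{n-1}(S)$. The class of $c$ in $H_n(X,E\cup V)$ is non-zero, since it maps to $c_x$. The map $\partial$ is injective, since $H_n(U\cup V)=0$ by (a). Hence $\gamma\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{membrane}$]
Let $F$ be the union of $B$ and all components of $X\setminus B$ contained in $K$. The components of $X\setminus B$ are open, so $F$ is closed and $F\setminus B$ is open. By Corollary \ref{inj}, $i^{n-1}_{F,K}$ is injective. Therefore $i^{n-1}_{B,F}(\gamma)=0$, and the minimality of the membrane gives $K=F$.
\end{proof}

\end{document}
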